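\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\Hq}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\begin{document}

\title{Weak Projective Representations of Arbitrary Groups\\
in Quaternionic Hilbert Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain a structure theorem for weak projective representations in
quaternionic Hilbert space, valid for every group and for continuous as well as
discrete complete sets of states. It contains the theorem of Tao and Millard for
connected Lie groups. We then replace the two corollaries of their theorem by
necessary and sufficient conditions. For irreducible measurable representations
on a discrete complex basis, a locally compact, second countable group of order
greater than two has only strong projective representations if and only if it is
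connected. An arbitrary group has a multi-central, noncentral representation with
commuting phases if and only if it carries a nonzero alternating tricharacter
that is a coboundary. For Lie algebra generators we prove the corresponding
criterion without assuming that the phases commute. Multi-central representations
that are not central exist for $\Z_2^3$, for $\Z_3^3$, and, with a continuous
spectrum, for a connected Lie group of dimension four.
\end{abstract}

\maketitle

\section*{I.~~Preliminaries on diagonal operators}

Adler [1] has argued for a weak definition of projective representations, in
which the group law is required to hold up to phases on just one complete set of
states. We shall study this definition without restricting the group or the
spectrum. The first step concerns only the phases, and so we take it before any
group is introduced. As in Ref.~[2], operators act on kets from the left and
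quaternionic scalars from the right.

By a {\it complete set of states} $\{|x\rangle\}$ we mean a realization of the
Hilbert space as $L^2(X,\mu;\Hq)$, with $X$ a standard Borel space and $\mu$ a
$\sigma$-finite measure. The set is {\it discrete} if $X$ is countable, in which
case it is an orthonormal basis. An operator is {\it diagonal} if it has the form
$\psi(x)\mapsto m(x)\psi(x)$ with $m(x)$ a quaternion. A {\it reraying}
$|x\rangle\to|x\rangle q(x)$, with $|q|=1$, replaces $m$ by $\bar qmq$.

We use three standard facts about commutative operator algebras [3]. A weakly
closed unital algebra of real functions on $X$ is the algebra of bounded real
functions on a quotient of $X$, and $L^2(X;\R)$ splits accordingly into spaces
$L^2(Y_n;\R^n)$ of constant multiplicity $n$, which the algebra determines
uniquely. Every automorphism of such an algebra comes from a transformation of the
quotient that preserves null sets. Every bounded operator commuting with the
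algebra acts fiber by fiber.

Let $\mathcal M$ be a weakly closed real algebra of bounded diagonal operators,
containing $1$ and closed under adjoints. Then
$\mathcal M=\mathcal Z\oplus\mathcal V$, where $\mathcal Z$ consists of the real
valued and $\mathcal V$ of the imaginary valued functions in $\mathcal M$.

\medskip
{\it Lemma.} After a reraying and a real change of basis, the Hilbert space is a
direct sum of spaces $L^2(Y,\nu;\Hq^n)$, at most one for each $\F=\R,\Cx,\Hq$ and
each $n=1,2,\dots,\infty$. On the summand labeled $(\F,n)$, the algebra
$\mathcal M$ consists of all left multiplications by bounded $\F$-valued functions
of $y\in Y$. Each summand is invariant under every unitary $U$ for which
$U\mathcal MU^{-1}=\mathcal M$.

\medskip
To prove this, note that for $v,w\in\mathcal V$ the pointwise scalar product
$v\cdot w=-\frac12(vw+wv)$ lies in $\mathcal Z$, and that $\mathcal Z$ is closed
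under bounded Borel functions. Hence the indicator of the support of $v$ lies in
$\mathcal Z$. The function $v/|v|$, taken to be zero off this support, is the
strong limit of $v/(|v|+\epsilon)$ and so lies in $\mathcal V$. Since $\mu$ is
$\sigma$-finite, there are countably many elements of $\mathcal V$ whose supports
cover, up to a null set, the support of any other element. Normalizing these and
patching them together on disjoint sets, we get $E_1\in\mathcal V$ with $|E_1|=1$
on a set $X_1$ outside which every element of $\mathcal V$ vanishes. The same
construction, applied to the elements of $\mathcal V$ orthogonal to $E_1$, gives
$E_2$ and a set $X_2\subset X_1$. With $E_3=E_1E_2$ we then have
\begin{equation}
v=(v\cdot E_1)E_1+(v\cdot E_2)E_2+(v\cdot E_3)E_3~,\qquad v\in\mathcal V~.
\end{equation}
A measurable reraying makes $E_1=i$ on $X_1$ and $E_2=j$ on $X_2$. Thus
$\mathcal M=\mathcal Z\otimes\F$, with $\F=\R$ on $X\setminus X_1$, $\F=\Cx$ on
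$X_1\setminus X_2$, and $\F=\Hq$ on $X_2$. Splitting each of these three parts by
the multiplicity of $\mathcal Z$ gives the stated form.

Finally, $\mathcal Z$ and $\mathcal V$ are the self-adjoint and anti-self-adjoint
parts of $\mathcal M$. The set $X\setminus X_1$ gives the largest projector in
$\mathcal Z$ that annihilates $\mathcal V$, and $X\setminus X_2$ gives the largest
one on which $\mathcal M$ is commutative. These descriptions, like the
multiplicity, are preserved by $U$, and the Lemma follows.

\section*{II.~~What is the most general weak projective representation?}

Let $\mathcal G$ be a group with identity $e$, and let a unitary operator $U_a$ be
given for each $a\in\mathcal G$. We define $\Omega(a,b)$ by
\begin{equation}
U_aU_b=U_{ab}\Omega(a,b)~.
\label{def}
\end{equation}

{\it Definition (1)} [1] The $U$'s form a {\it weak} projective representation if
all the $\Omega(a,b)$ are diagonal on one complete set of states. They form a
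{\it strong} one if all the $\Omega(a,b)$ are $c$-numbers, that is, signs in
quaternionic Hilbert space and phases in complex Hilbert space.

\medskip
For a connected Lie group, and for $\Omega$'s diagonal on an orthonormal basis,
Tao and Millard [4] showed that an irreducible weak representation is of one of
three kinds. It has $\Omega=\pm1$, or it is the embedding of a complex projective
representation, or it is a real matrix representation up to sign, multiplied by a
quaternionic phase $\sigma_a$. Continuous complete sets allow more. Emch and
Jadczyk [5] found that translations in the field of a magnetic monopole form a
weak representation with position dependent phases, and observed that any
generalized system of imprimitivity gives a weak representation. We now show that,
conversely, every weak representation carries a canonical system of imprimitivity,
and that the trichotomy survives fiber by fiber. The method is the normal subgroup
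analysis of Clifford and Mackey [6], combined with the Lemma.

\medskip
{\it Theorem (1)} Let $\mathcal G$ be any group. After a reraying and a real
change of basis, every weak projective representation of $\mathcal G$ is a direct
sum of representations on spaces $L^2(Y,\nu;\Hq^n)$ of the form
\begin{eqnarray}
(U_a\psi)(ay)&=&r_a(y)W_a(y)\psi(y)~,\label{form}\\
W_a(by)W_b(y)&=&W_{ab}(y)\,\omega_{a,b}(y)~.\label{law}
\end{eqnarray}
Here $\mathcal G$ acts on $Y$ preserving null sets, $r_a>0$ is the Radon--Nikodym
factor required for unitarity, and $W_a(y)$ is an $n\times n$ quaternion unitary
matrix. All identities hold almost everywhere for fixed $a,b$. In each summand one
of the following holds.

$(\R)$ The phases are $\omega_{a,b}(y)=\pm1$.

$(\Cx)$ The phases $\omega_{a,b}(y)$ are complex, and
$W_a(y)=C_a(y)j^{\epsilon_a(y)}$. The matrix $C_a(y)$ is complex unitary, and
$\epsilon_a(y)\in\{0,1\}$ obeys
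$\epsilon_{ab}(y)=\epsilon_a(by)+\epsilon_b(y)$ mod 2.

$(\Hq)$ We have $W_a(y)=\sigma_a(y)R_a(y)$. The matrices $R_a(y)$ are real
orthogonal, with $R_a(by)R_b(y)=\pm R_{ab}(y)$, and the unit quaternions
$\sigma_a(y)$ are subject to no condition but measurability in $y$.

Conversely, all such data define weak projective representations. An irreducible
representation has a single summand, on which $\mathcal G$ acts ergodically.

\medskip
The proof starts from Adler's associativity condition [7],
\begin{equation}
U_c^{-1}\Omega(a,b)U_c=\Omega(ab,c)^{-1}\Omega(a,bc)\Omega(b,c)~.
\end{equation}
This shows that the group $N$ generated by the $\Omega$'s obeys
$U_c^{-1}NU_c\subset N$. Since $U_cU_{c^{-1}}=\Omega(e,e)\Omega(c,c^{-1})$ lies in
$N$, the inclusion is an equality. Every $U_a$ therefore normalizes the weakly
closed real algebra $\mathcal M$ generated by $N$, and we may restrict attention
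to one summand of the Lemma.

Conjugation by $U_a$ is an automorphism of $\mathcal Z$. Because the $\Omega$'s
commute with $\mathcal Z$, these automorphisms obey the group law exactly, and so
they define an action on $Y$. Put $(V_a\psi)(ay)=r_a(y)\psi(y)$. Then
$V_a^{-1}U_a$ commutes with $\mathcal Z$ and with the right acting scalars. It is
thus a family of quaternion unitary matrices $W_a(y)$, which gives
Eq.~(\ref{form}). Equation (\ref{def}) becomes Eq.~(\ref{law}), with
$\omega_{a,b}(y)$ a unit of $\F$. This settles case $(\R)$.

In the other cases we use the fact that conjugation by $W_a(y)$ preserves the
scalar matrices with entries in $\F$. For $\F=\Cx$ it follows that $W_a(y)$
commutes or anticommutes with $i$. Accordingly $W_a(y)$ or $W_a(y)j^{-1}$ has
complex entries, and Eq.~(\ref{law}) gives the rule for $\epsilon$. For $\F=\Hq$
it follows that $W_a(y)$ induces an automorphism of $\Hq$. This is conjugation by
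a unit quaternion $\sigma_a(y)$, which we choose measurably by means of a Borel
section of $SU(2)\to SO(3)$. Then $R_a(y)=\sigma_a(y)^{-1}W_a(y)$ commutes with
all quaternions, and so is real. By Eq.~(\ref{law}), the real matrix
$R_{ab}(y)^{-1}R_a(by)R_b(y)$ is a scalar, hence $\pm1$.

For the converse, the $\Omega$'s defined by such data are diagonal on the complete
set labeled by $Y\times\{1,\dots,n\}$. The last assertion holds because an
invariant subset of $Y$ gives an invariant subspace. This completes the proof.

When the complete set is discrete, Eq.~(\ref{law}) can be solved. The space $Y$ is
then countable, and its points label blocks of basis states. Consider one orbit
$\mathcal G/L$, with $L$ the stabilizer of $y_0$, and choose $g_y$ with
$g_yy_0=y$. The matrices $w(h)=W_h(y_0)$, $h\in L$, form a representation of $L$
of type $(\R)$, $(\Cx)$ or $(\Hq)$ over a single point. If we identify the fiber
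over $y$ with that over $y_0$ by means of $W_{g_y}(y_0)$, two applications of
Eq.~(\ref{law}) give
\begin{equation}
W_a(y)=w(g_{ay}^{-1}ag_y)\,\lambda_a(y)~,
\label{ind}
\end{equation}
with $\lambda_a(y)$ a unit of $\F$. Conversely, since $w$ normalizes $\F$, any
choice of units $\lambda_a(y)$ gives a solution. Thus {\it on a discrete complete
set, the weak representations of any group are exactly the direct sums of the
induced representations of Eq.~(\ref{ind}).}

Suppose in addition that $\mathcal G$ is connected and locally compact, and that
the matrix elements of $U_a$ are Haar measurable in $a$. A measurable subgroup of
countable index has positive measure, so it is open by the Steinhaus--Weil theorem
[8], and so it is all of $\mathcal G$. Applying this to $L$, and then to the
kernel of $\epsilon$, we see that every orbit is a point and that $\epsilon=0$.
What remains are the three cases of Tao and Millard.

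\section*{III.~~When does the weak definition imply the strong one?}

One of the arguments of Ref.~[1] for the weak definition is that in complex
Hilbert space it reduces to the strong one, by Corollary 2 of Ref.~[4]. We can now
say exactly when this is so.

\medskip
{\it Theorem (2)} Let $\mathcal G$ be a locally compact, second countable group
with at least three elements, and consider its irreducible measurable weak
projective representations in complex Hilbert space. Those with a discrete
complete set are all strong if and only if $\mathcal G$ is connected. If
continuous complete sets are also admitted, there is always one that is not
strong. The counterexamples can be taken strongly continuous, with $U_e=1$.

\medskip
In complex Hilbert space we take $\mathcal M$ to be the weakly closed complex
algebra generated by $N$. The argument of Sec.~II again gives Eqs.~(\ref{form})
and (\ref{law}), now with $W$ and $\omega$ complex. For an irreducible
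representation of a connected group on a discrete set, $Y$ is a point, and so the
$\Omega$'s are $c$-numbers.

For the counterexamples, let $L$ be a proper closed subgroup, and let $V_a$ be the
unitary translations on $L^2(\mathcal G/L)$. Choose a one-to-one Borel function
$\theta:\mathcal G/L\to(0,1)$ and two distinct elements $a,b\ne e$. Choose also a
continuous real function $f$ on $\mathcal G$ with $f(b)=1$ and
$f(e)=f(a)=f(ab)=0$. Then
\begin{equation}
U_g=V_g\,e^{if(g)\theta}
\end{equation}
is a strongly continuous weak representation, and $\Omega(a,b)=e^{i\theta}$ is not
a $c$-number. A projector commuting with all the $U$'s commutes with
$e^{i\theta}$, and so is diagonal. It then commutes with all the $V$'s, and so is
$0$ or $1$. We may always take $L=\{e\}$. If $\mathcal G$ is disconnected we may
take $L$ open, since the identity component is the intersection of the open
subgroups [8], and then $\mathcal G/L$ is countable. This proves the theorem.

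These examples become strong after a $y$-dependent rephasing of the $U$'s, but
that is not always possible. In Eq.~(\ref{ind}) take $\mathcal G=\Z_4\times\Z_4$,
with generators $a,b$. Let $L$ be generated by $a^2,b^2$, and let $w(a^2)$ and
$w(b^2)$ be anticommuting Pauli matrices. Choose $\lambda_b$ so that $\Omega(a,b)$
separates the four cosets, which makes the representation irreducible. In a strong
representation the group commutator of $U_a$ and $U_b$ is a fourth root of unity,
so $U_{a^2}$ and $U_{b^2}$ commute. Here they anticommute on the fiber over $y_0$,
for every choice of $\lambda$.

\section*{IV.~~When is a multi-central representation central?}

We come now to the other corollary of Ref.~[4], which concerns two conditions
introduced in Ref.~[2].

\medskip
{\it Definition (2)} A weak projective representation is {\it multi-central} if
$\Omega(a,b)$ commutes with $U_a$ and $U_b$ for all $a,b$. It is {\it central} if
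$\Omega(a,b)$ commutes with $U_c$ for all $a,b,c$.

\medskip
Adler [7] asked whether the first condition always implies the second. Tao and
Millard showed that it does for connected Lie groups, in the setting recalled in
Sec.~II. We shall see that the general answer is negative, and that the
obstruction is cohomological.

For a function $\beta(a,b)$ with values in an additive abelian group, put
\begin{equation}
\delta\beta(a,b,c)=\beta(b,c)-\beta(ab,c)+\beta(a,bc)-\beta(a,b)~.
\end{equation}
We call $\varphi(a,b,c)$ a {\it three-form} on $\mathcal G$ if it is a
homomorphism in each argument and vanishes when two arguments coincide. We call it
{\it exact} if $\varphi=\delta\beta$ for some $\beta$. We first treat
representations whose $\Omega$'s commute with one another. These include all
representations in complex Hilbert space, and cases $(\R)$ and $(\Cx)$ of
Theorem (1).

\medskip
{\it Theorem (3)} A group $\mathcal G$ has a multi-central representation with
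commuting $\Omega$'s that is not central if and only if it has a nonzero exact
three-form with values in $\R/\Z$. (For uncountable $\mathcal G$ we allow an
uncountable orthonormal basis.)

\medskip
Suppose first that $\varphi=\delta\beta$ is such a form. On an orthonormal basis
labeled by $g\in\mathcal G$, define
\begin{equation}
U_a|g\rangle=|ag\rangle e^{2\pi i\beta(a,g)}~.
\label{reg}
\end{equation}
Direct substitution gives
\begin{equation}
\Omega(a,b)|g\rangle=|g\rangle e^{2\pi i[\beta(a,b)+\varphi(a,b,g)]}~.
\label{regom}
\end{equation}
Hence $\Omega(a,b)$ commutes with $U_c$ exactly when $\varphi(a,b,c)=0$. This
holds for $c=a$ and $c=b$, but not for all triples. The construction applies in
both complex and quaternionic Hilbert space.

For the converse, take a multi-central representation with $N$ abelian. We write
$N$ additively, and let $\mathcal G$ act on it by $am=U_amU_a^{-1}$. Then
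$\Omega(a,b)$ is fixed by the subgroup generated by $a$ and $b$. In particular it
may be moved to the left of $U_{ab}$ in Eq.~(\ref{def}), and associativity reads
\begin{equation}
a\,\Omega(b,c)=\Omega(a,b)+\Omega(ab,c)-\Omega(a,bc)~.
\label{coc}
\end{equation}
The failure of centrality is measured by
\begin{equation}
\Delta(a,b,c)\equiv(a-1)\Omega(b,c)=-\delta\Omega(a,b,c)~.
\label{Delta}
\end{equation}

Our first task is to show that $\Delta$ is totally antisymmetric.
Multi-centrality gives
\begin{equation}
\Delta(aw,b,c)=\Delta(a,b,c)
\label{word}
\end{equation}
for every word $w$ in $b^{\pm1},c^{\pm1}$. Applying $(abc)^{-1}-1$ to
Eq.~(\ref{coc}) annihilates the last two terms, and leaves
\begin{equation}
-\Delta(a,b,c)=\Delta(c^{-1},a,b)~.
\label{rot}
\end{equation}
Three applications of Eq.~(\ref{rot}) invert all three arguments, so
Eq.~(\ref{word}) also holds with $wa$ in place of $aw$. Equation (\ref{rot}) also
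lets us bring any argument, inverted, to the first place. Thus $\Delta$ is
unchanged when any argument is multiplied, on either side, by a word in the other
two. The sequence of such moves
$$(u,v)\to(uv,v)\to(uv,u^{-1})\to(v,u^{-1})$$
shows that two adjacent arguments $(u,v)$ may be replaced by $(v,u^{-1})$.
Equation (\ref{rot}) therefore gives
\begin{equation}
-\Delta(a,b,c)=\Delta(a,c,b)=\Delta(a,b,c^{-1})~,
\end{equation}
and then also $\Delta(c,a,b)=-\Delta(a,b,c^{-1})=\Delta(a,b,c)$. So $\Delta$ is
totally antisymmetric. Since $\Delta(b,b,c)=0$, it vanishes whenever two arguments
coincide.

Next we examine the failure of $\Delta$ to be additive. Writing $\hat a=a-1$, we
define
\begin{equation}
T(x,a,b,c)\equiv\hat x\hat a\,\Omega(b,c)
=\Delta(xa,b,c)-\Delta(x,b,c)-\Delta(a,b,c)~.
\label{T}
\end{equation}
The right hand side vanishes for $x=b$. Since $T=\hat x\Delta$ is antisymmetric in
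$a,b,c$, it also vanishes for $x=a$. The $\Omega$'s generate $N$, so
$\hat a^2=0$ on $N$, or equivalently $a^{-1}=2-a$. Comparing $(ab)^{-1}=2-ab$ with
$b^{-1}a^{-1}=(1-\hat b)(1-\hat a)$, we find
\begin{equation}
\hat a\hat b=-\hat b\hat a~.
\label{anti}
\end{equation}
It follows that $T$ is totally antisymmetric. It also follows that $\hat x$
commutes with $\hat a\hat b$. But $\hat x$ anticommutes with each term of
$\widehat{ab}-\hat a-\hat b=\hat a\hat b$, and so $2\hat x\hat a\hat b=0$.

On the other hand, $\Delta$ is a coboundary by Eq.~(\ref{Delta}), and so
\begin{equation}
\Delta(b,c,d)-\Delta(ab,c,d)+\Delta(a,bc,d)-\Delta(a,b,cd)+\Delta(a,b,c)=0~.
\label{pent}
\end{equation}
With $T=T(a,b,c,d)$, Eq.~(\ref{T}) and antisymmetry give
\begin{eqnarray}
\Delta(ab,c,d)&=&\Delta(a,c,d)+\Delta(b,c,d)+T~,\nonumber\\
\Delta(a,bc,d)&=&\Delta(a,b,d)+\Delta(a,c,d)-T~,\\
\Delta(a,b,cd)&=&\Delta(a,b,c)+\Delta(a,b,d)+T~.\nonumber
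\end{eqnarray}
Equation (\ref{pent}) thus reduces to $3T=0$, that is, $3\hat a\hat b=0$ on $N$.
Being annihilated by both 2 and 3, the product $\hat x\hat a\hat b$ vanishes.

Now suppose that $\Delta\ne0$. If $T=0$, then $\Delta=-\delta\Omega$ is a nonzero
exact three-form with values in $N$. If $T\ne0$, choose $x$ with
$\hat x\Delta\ne0$. The failure of $\hat x\Delta$ to be additive is
$\hat x\hat a\hat b\,\Omega=0$, so $\hat x\Delta=-\delta(\hat x\Omega)$ is such a
form. In either case we compose with a homomorphism $N\to\R/\Z$ that does not
annihilate a chosen nonzero value. One exists because the characters of an abelian
group separate its points. This proves Theorem (3).

A three-form depends only on the classes of its arguments in
$\mathcal G/[\mathcal G,\mathcal G]$. It therefore vanishes if this quotient has
two generators, and in particular if $\mathcal G$ is perfect. At the other
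extreme, {\it an abelian group satisfies the condition of Theorem (3) if and only
if it maps onto $\Z_2^3$ or $\Z_3^3$.} Indeed, on an abelian group the total
antisymmetrization of $\delta\beta$ vanishes, so $6\varphi=0$. One of $3\varphi$
and $2\varphi$ is then a nonzero form on the vector space
$\mathcal G/p\mathcal G$, with $p=2$ or $3$ respectively, and this space must have
dimension at least 3. Conversely, put $s(a,b)=a_1b_2-a_2b_1$ for three component
vectors. Expansion gives
\begin{eqnarray}
\delta[a_1a_2b_3+a_1b_2a_3+b_1a_2a_3]&=&\det(a,b,c)\pmod 2~,\label{two}\\
\delta[(a_3+2b_3)s(a,b)]&=&-\det(a,b,c)+3s(a,b)c_3~.\label{three}
\end{eqnarray}
Hence $\frac12\det$ is exact on $\Z_2^3$ and $\frac13\det$ is exact on $\Z_3^3$.
Equation (\ref{reg}) gives multi-central, noncentral representations of dimensions
8 and 27.

The extra term in Eq.~(\ref{three}) can also be canceled over the reals. Let
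$\mathcal G$ be the product of the Heisenberg group with $\R$, with elements
$a=(a_0,\vec a)\in\R\times\R^3$ and multiplication
\begin{equation}
ab=(a_0+b_0+s(a,b),\ \vec a+\vec b)~.
\label{heis}
\end{equation}
Here $\delta[a_0b_3]=-s(a,b)c_3$, so the function
$\gamma(a,b)=(a_3+2b_3)s(a,b)+3a_0b_3$ obeys
$\delta\gamma=-\det(\vec a,\vec b,\vec c)$. Since $\gamma$ does not involve $b_0$,
we can define on $L^2(\R^3)$
\begin{equation}
U_a|\vec y\rangle=|\vec y+\vec a\rangle e^{i\gamma(a,\vec y)}~,\qquad
\Omega(a,b)|\vec y\rangle=
|\vec y\rangle e^{i[\gamma(a,b)-\det(\vec a,\vec b,\vec y)]}~,
\label{lie}
\end{equation}
where the second formula follows from the first as in Eq.~(\ref{regom}). This
representation is strongly continuous and multi-central, but not central. It is
irreducible, because the $\Omega$'s separate the points $\vec y$ and the
translations act transitively. Thus {\it with a continuous spectrum,
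multi-centrality does not imply centrality even for connected Lie groups.}

The cochains in these examples are known in other settings. The form in
Eq.~(\ref{two}) is the associator of the octonion units, exhibited as a coboundary
by Albuquerque and Majid [9]. The cochain in Eq.~(\ref{three}), taken mod 3,
defines Zassenhaus's commutative Moufang loop of order 81 [10]. The infinitesimal
version of $\gamma$ defines the five dimensional nilpotent Malcev algebra [11].
Identities like those found above for $\Delta$ hold for associators in Moufang
loops [10], and Hsu [12] used the pentagon identity to prove trilinearity, and the
exponent 6, for loops of class two. The passage from three-cocycles to position
dependent phases is familiar from magnetic translations [13]. What Theorem (3)
adds is that multi-centrality alone forces such a form to exist, for any group.

\section*{V.~~Can multi-central phases fail to commute?}

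Noncommuting $\Omega$'s are peculiar to quaternionic Hilbert space. We consider
them first in terms of generators, which is the form in which Adler's question was
posed [7]. Let $\mathfrak g$ be a finite dimensional real Lie algebra. A weak
projective representation of $\mathfrak g$ is a linear map $A\mapsto G_A$ into
anti-Hermitian operators on a common invariant dense domain, such that each
\begin{equation}
I(A,B)=[G_A,G_B]-G_{[A,B]}
\label{I}
\end{equation}
is multiplication by a measurable, possibly unbounded, imaginary quaternion valued
function on $X$. In this setting we put $\Delta(A,B,C)=[G_A,I(B,C)]$. The
representation is multi-central if $\Delta$ is totally antisymmetric, and central
if $\Delta=0$.

\medskip
{\it Theorem (4)} In a multi-central quaternionic representation of $\mathfrak g$,
the $I$'s commute with one another and the $\Delta$'s commute with all the
generators. A multi-central representation that is not central exists if and only
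if $\mathfrak g$ has a real antisymmetric bilinear form $\eta$ for which
\begin{equation}
\varphi(A,B,C)=\eta([A,B],C)+\eta([B,C],A)+\eta([C,A],B)
\label{phi}
\end{equation}
is not identically zero, but vanishes whenever $A\in[\mathfrak g,\mathfrak g]$.

\medskip
In the multi-central case the Jacobi identity for the $G$'s gives, as in Ref.~[7],
\begin{equation}
3\Delta(A,B,C)=I([A,B],C)+I([B,C],A)+I([C,A],B)~.
\label{jac}
\end{equation}
The real span $\mathfrak n$ of the $I$'s is therefore preserved by commutation
with each $G_A$. By Eq.~(\ref{I}) it is a finite dimensional Lie algebra, and
evaluation at almost any $x$ is a homomorphism from $\mathfrak n$ to the imaginary
quaternions $su(2)$.

Suppose that $\mathfrak n$ is not abelian. The proper subalgebras of $su(2)$ are
abelian, so one such homomorphism $\pi$ is onto. Its kernel is an ideal containing
the radical of $\mathfrak n$. Derivations preserve the radical and act as inner
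derivations on the semisimple quotient, so they preserve this kernel. Commutation
with $G_A$ thus induces a derivation of $su(2)$, which is commutation with a
unique element $u_A$, linear in $A$. Equation (\ref{I}) gives
\begin{equation}
\pi I(A,B)=[u_A,u_B]-u_{[A,B]}~,
\end{equation}
and by multi-centrality this element commutes with $u_A$ and $u_B$. If $u$ has
rank at least 2, then $u_A$ and $u_B$ are independent for a dense set of pairs,
and so $\pi I=0$. If $u$ has rank at most 1, all the $\pi I(A,B)$ lie on a line.
Both alternatives contradict the fact that $\pi$ is onto. Hence $\mathfrak n$ is
abelian.

Now put $S(D,A,B,C)=[G_D,\Delta(A,B,C)]$, which is antisymmetric in its last three
arguments. Since the $I$'s commute, Eq.~(\ref{I}) gives
\begin{equation}
\Delta([A,B],C,D)=S(A,B,C,D)-S(B,A,C,D)~.
\label{mod}
\end{equation}
Commuting Eq.~(\ref{jac}) with $G_D$ and substituting Eq.~(\ref{mod}), we get
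\begin{equation}
3S(D,A,B,C)=2[S(A,B,C,D)+S(B,C,A,D)+S(C,A,B,D)]~.
\label{S}
\end{equation}
For $D=A$ this reads $3S(A,A,B,C)=2S(A,A,B,C)$, so $S$ is totally antisymmetric.
Equation (\ref{S}) then reads $-3S=6S$, so $S=0$. By Eq.~(\ref{mod}), $\Delta$
vanishes when an argument lies in $[\mathfrak g,\mathfrak g]$. If $\Delta\ne0$, we
choose a linear functional $\ell$ on $\mathfrak n$ with $\ell\Delta\ne0$. Equation
(\ref{jac}) shows that $\eta=\ell I$ has the required properties.

Conversely, let $\eta$ be given, and let $\mathcal G$ be the simply connected
group with Lie algebra $\mathfrak g$. Let $X_A$ be its left invariant vector
fields, and let $p:\mathcal G\to\mathfrak g/[\mathfrak g,\mathfrak g]$ be the
natural homomorphism. Define a differential two-form by
\begin{equation}
F_g(X_A,X_B)=\eta(A,B)+\tfrac13\varphi(A,B,p(g))~.
\end{equation}
The cyclic sums of $X_AF(X_B,X_C)$ and of $F([X_A,X_B],X_C)$ both equal
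$\varphi(A,B,C)$, so $dF=0$. The second de Rham cohomology of a simply connected
Lie group vanishes, and hence $F=d\alpha$ for a real one-form $\alpha$. Let
$G_A=X_A+i\alpha(X_A)$ act on smooth functions of compact support, with the inner
product given by right Haar measure. These operators are anti-Hermitian, with
$I(A,B)=iF(X_A,X_B)$ and $\Delta=i\varphi/3$. This proves Theorem (4).

The criterion requires $\mathfrak g$ to be nonabelian, with
$\dim\mathfrak g/[\mathfrak g,\mathfrak g]\ge3$. So {\it for the semisimple,
Poincar\'e and Galilei algebras, multi-centrality implies centrality whatever the
spectrum.} The same is true of every Lie algebra of dimension less than four. The
group of Eq.~(\ref{heis}) attains dimension four, with $\eta(A,B)=A_0B_3-A_3B_0$.

For finite transformations, by contrast, multi-central phases need not commute. We
can find all the examples in which $Y$ is a point. We write $\doteq$ for equality
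up to sign.

\medskip
{\it Theorem (5)} Let $U_a=\sigma_aR_a$ be of type $(\Hq)$, with $Y$ a point and
with the $\sigma_a$ not all commuting. It is multi-central if and only if there is
a subgroup $K$ such that $\sigma_{ab}\doteq\sigma_a\sigma_b$ for $a,b\in K$, and
$\sigma_a=\pm1$ for $a\notin K$. It is then central if and only if
$K=\mathcal G$.

\medskip
Since the $R$'s are real, multi-centrality says that
$\omega(a,b)=\sigma_{ab}^{-1}\sigma_a\sigma_b$ commutes with $\sigma_a$ and
$\sigma_b$, and hence also with $\sigma_{ab}$. Suppose that $K$ exists. Then
$\omega(a,b)\doteq1$ if $a,b\in K$, while $\omega(a,b)\doteq\sigma_a$ if only $a$
is in $K$, and $\omega(a,b)\doteq\sigma_b$ if only $b$ is. If neither is in $K$,
then $\sigma_a$ and $\sigma_b$ are real. The representation is thus multi-central.
If $K=\mathcal G$ it is central. Otherwise every $\sigma_a$ occurs, up to sign,
among the $\omega$'s, and it is not central.

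Conversely, assume multi-centrality. The identity
$\sigma_{a^{-1}}\sigma_a\sigma_b=\sigma_b\,\omega(a^{-1},ab)\,\omega(a,b)$ shows
that $\sigma_{a^{-1}}\sigma_a$ commutes with every $\sigma_b$, so
$\sigma_{a^{-1}}\doteq\sigma_a^{-1}$. Call $a$ {\it active} if $\sigma_a$ is not
real, and call $a,b$ {\it transverse} if $\sigma_a,\sigma_b$ do not commute. For
transverse $a,b$ the phase $\omega(a,b)$ must be real, so
$\sigma_{ab}\doteq\sigma_a\sigma_b$.

The same relation holds if $a,b$ are active but not transverse. To see this,
choose $c$ transverse to both. Then $bc$ is transverse to $a$, and so
$\sigma_{abc}\doteq\sigma_a\sigma_b\sigma_c$. If $\sigma_a\sigma_b$ is not real,
then $abc$ is transverse to $c^{-1}$, which gives the relation. If
$\sigma_a\sigma_b$ is real, then
$\sigma_{ab}^{-1}\doteq\omega(a,b)\doteq\omega(abc,c^{-1})$ commutes with both
$\sigma_a$ and $\sigma_c$, and so is real as well.

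Finally, let $g=ab$ with $a,b$ active, and let $c$ be any active element. We claim
that $gc$ is again a product of two active elements, and that
$\sigma_{gc}\doteq\sigma_g\sigma_c$. This has been shown if $g$ is active. If $g$
is not active we may assume that $b$ is transverse to $c$, replacing $(a,b)$ if
necessary by $(ad,d^{-1}b)$ with $d$ transverse to $a$ and $b$. Then $bc$ is
active, and $\sigma_{gc}\doteq\sigma_a\sigma_{bc}\doteq\sigma_g\sigma_c$. By
induction $\sigma$ is multiplicative, up to sign, on the subgroup $K$ generated by
the active elements. This proves Theorem (5).

For example, take $\mathcal G=\Z_4\times\Z_2$, with $\sigma=1,i,j,k$ on the
subgroup $\Z_2\times\Z_2$ and $\sigma=1$ elsewhere. This group has no nonzero
three-form, so the commutativity hypothesis in Theorem (3) cannot be dropped. On
the other hand, if $\mathcal G$ is connected and $\sigma$ is continuous up to
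sign, then $K$ is open and so equals $\mathcal G$. Together with the last
paragraph of Sec.~II, this recovers the centrality result of Tao and Millard.

\section*{VI.~~Discussion}

The real, complex and quaternionic alternatives of Ref.~[4] follow from the weak
definition alone, for every group and every spectrum. The role of connectedness
and of a discrete basis is to make the group act trivially on the space $Y$ and on
the complex unit. Without these hypotheses the weak definition is wider than the
strong one already in complex Hilbert space, and it remains wider when
multi-centrality is imposed.

Adler's question on multi-centrality is settled by Theorem (3) for all groups in
complex Hilbert space, and by Theorem (4) for all finite dimensional Lie algebras
in quaternionic Hilbert space. In both cases the answer depends on whether a
nonzero three-form on the abelianization becomes exact on the full group or
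algebra. The case that we have not classified is that of multi-central finite
transformations of type $(\Hq)$ when $Y$ has more than one point.

\begin{thebibliography}{99}
\bibitem{r1} S. L. Adler, J. Math. Phys. {\bf 37}, 6586 (1996), hep-th/9609012.
See also G. G. Emch, J. Math. Phys. {\bf 37}, 6582 (1996), and S. L. Adler and
G. G. Emch, J. Math. Phys. {\bf 38}, 4758 (1997).
\bibitem{r2} S. L. Adler, {\it Quaternionic Quantum Mechanics and Quantum Fields}
(Oxford University Press, New York, 1995), Sec.~4.3.
\bibitem{r3} M. Takesaki, {\it Theory of Operator Algebras I} (Springer, New York,
1979), Chap.~IV; J. Dixmier, {\it Von Neumann Algebras} (North-Holland, Amsterdam,
1981), Part II and Appendix IV.
\bibitem{r4} T. Tao and A. C. Millard, J. Math. Phys. {\bf 37}, 5848 (1996). We
quote their results as stated in S. L. Adler, math-ph/0405049.
\bibitem{r5} G. G. Emch and A. Z. Jadczyk, ``On quaternions and monopoles,''
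quant-ph/9803002.
\bibitem{r6} A. H. Clifford, Ann. Math. {\bf 38}, 533 (1937); G. W. Mackey, Acta
Math. {\bf 99}, 265 (1958).
\bibitem{r7} S. L. Adler, J. Math. Phys. {\bf 37}, 2352 (1996), hep-th/9601047.
\bibitem{r8} E. Hewitt and K. A. Ross, {\it Abstract Harmonic Analysis I}
(Springer, Berlin, 1963), Secs.~7 and 20.
\bibitem{r9} H. Albuquerque and S. Majid, J. Algebra {\bf 220}, 188 (1999),
math/9802116.
\bibitem{r10} R. H. Bruck, {\it A Survey of Binary Systems} (Springer, Berlin,
1958), Chaps.~VII and VIII.
\bibitem{r11} M. R. Bremner and H. Usefi, ``Enveloping algebras of the nilpotent
Malcev algebra of dimension five,'' arXiv:1008.2728. The algebra is due to
E. N. Kuzmin.
\bibitem{r12} T. Hsu, ``Class 2 Moufang loops, small Frattini Moufang loops, and
code loops,'' math/9611214.
\bibitem{r13} R. Jackiw, Phys. Rev. Lett. {\bf 54}, 159 (1985); S. Bunk,
L. M\"uller, and R. J. Szabo, ``Geometry and 2-Hilbert space for nonassociative
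magnetic translations,'' arXiv:1804.08953.
\end{thebibliography}

\end{document}
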